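\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}{\sc Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\scan}{\hat\eta^{(s)}}
\newcommand{\sep}{\Psi_{\rm sep}}

\begin{document}

\title{Variable selection, posterior means and erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the pivotal variable selection problem, Butucea, Mammen, Ndaoud and Tsybakov identified the minimax selector and compared it with the scan selector and with the best separable selector. We obtain their results from two short, independent arguments. The factor 2 for the scan selector comes from comparing it with a draw from the posterior. The bound in terms of the best separable risk $\psi$ comes from marking a random set of observations whose labels cannot be told apart. This replaces the Berry--Esseen theorem by the Cauchy--Schwarz inequality and places the minimax Hamming risk between $\psi-\sqrt{\psi/2}$ and $\psi$. Neither argument needs any assumption on the two distributions or on the sparsity.
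\end{abstract}

\section{Introduction}

Let $1\le s<d$, and let $\Theta$ be the set of vectors in $\{0,1\}^d$ with exactly $s$ ones. For an unknown $\eta\in\Theta$, the data $X=(X_1,\dots,X_d)$ have independent components, and $X_j$ has law $P_{\eta_j}$. Here $P_0$ and $P_1$ are probability measures on an arbitrary measurable space, with densities $f_0$ and $f_1$ with respect to a $\sigma$-finite measure $\mu$. A \emph{selector} is a measurable function $\tilde\eta=\tilde\eta(X,\zeta)\in\{0,1\}^d$, where the randomization $\zeta$ is independent of the data. It need not take values in $\Theta$.

Write $|u-v|=\sum_j|u_j-v_j|$. A selector is judged either by its Hamming risk $\mathbf E_\eta|\tilde\eta-\eta|$ or by its probability of wrong recovery $\mathbf P_\eta(\tilde\eta\ne\eta)$. The minimax Hamming risk is
$$
R=\inf_{\tilde\eta}\,\sup_{\eta\in\Theta}\,\mathbf E_\eta|\tilde\eta-\eta| .
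$$

Non-asymptotic bounds for this \emph{pivotal selection problem} were obtained in \cite{BNST}, for vectors with at most $s$ ones. The set $\Theta$ is the subject of Butucea, Mammen, Ndaoud and Tsybakov \cite{BMNT}, whose main result is recalled in Theorem \ref{th:main} below. One part of it is stated under the following monotone likelihood ratio condition.

\smallskip
\noindent\textbf{MLR property.} {\it The observations are real, $f_0$ and $f_1$ have a common support, and $f_1/f_0$ is strictly increasing on it.}
\smallskip

The same model has a long history in compound decision theory. Hannan and Robbins \cite{HR} showed that the best separable and the best permutation invariant rules differ in risk by $o(d)$. Hannan and Huang \cite{HH} improved this to $O(\sqrt d)$, with a constant depending on the distributions. For later work see \cite{GR,HNW,LH}. An error of order $\sqrt d$ is too large when the risk itself is smaller, as it is in very sparse problems. Sharp asymptotics in sparse sequence models can be found in \cite{ACR}, and the probability of wrong recovery is studied in \cite{GS}.

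Our aim is a simpler proof of Theorem \ref{th:main}. We use three ideas that are known in other settings. The first is to exchange two coordinates. It is classical in ranking and selection \cite{BG,Eaton}, and it appears in \cite{GS} and in the first half of \cite[Proposition 3]{BMNT}. The second is that a draw from the posterior at most doubles the Bayes error, as in the nearest neighbor bound of Cover and Hart \cite{CH}. The third is to split off the common part of two densities, as in the erasure decomposition of a channel \cite[Chapter 4]{RU} and in the privacy blanket of \cite{BBGN}. To our knowledge, the use of the last two ideas in the present problem is new, as is Theorem \ref{th:sep}.

The paper has the following plan. Section \ref{sec:main} begins with the statement to be proved. Section \ref{sec:scan} treats the minimax selector and the scan selector, Section \ref{sec:sep} treats the separable selector, and Section \ref{sec:mlr} specializes to MLR models. The Appendix contains comments that are not needed for the proofs. We do not revisit the applications in \cite{BMNT} to light tails and to group sparsity.

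\section{Minimax, scan and separable selectors}\label{sec:main}

Let $\pi$ be the uniform prior on $\Theta$. The symbols $\PP$ and $\E$ refer to the joint law of $(\eta,X,\zeta)$ when $\eta\sim\pi$. The posterior distribution and the posterior mean are
$$
w(v)=\PP(\eta=v\mid X)\ \propto\ \prod_{j=1}^d f_{v_j}(X_j)\quad(v\in\Theta),
\qquad
p=\sum_{v\in\Theta}w(v)\,v .
$$
We set $w(v)=0$ for $v\notin\Theta$. Note that $p_j=\PP(\eta_j=1\mid X)$ and $\sum_jp_j=s$. The likelihood ratios $L_j=f_1(X_j)/f_0(X_j)\in[0,\infty]$ are well defined almost surely. Three selectors will be compared.
\begin{itemize}
\item The selector $\eta^{**}$ has components $\eta^{**}_j=\mathbf 1(p_j\ge 1-p_j)$. Multiplying this inequality by the normalizing constant of $w$ gives the definition used in \cite{BMNT}.
\item The \emph{scan selector} $\scan\in\Theta$ has its ones at the $s$ largest $L_j$, with ties broken uniformly at random.
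\item The \emph{best separable selector} has components $\mathbf 1\big(sf_1(X_j)\ge(d-s)f_0(X_j)\big)$.
\end{itemize}
Each of them treats the indices symmetrically, so the law of its loss is the same for all $\eta\in\Theta$. We write $R_{\rm scan}$ for the Hamming risk of $\scan$. Adding the two types of error shows that the Hamming risk of the third selector is
\begin{equation}\label{eq:sep}
\sep(d,s)=\int\min\{sf_1,\,(d-s)f_0\}\,d\mu .
\end{equation}

For MLR models with Lebesgue densities and $s\ge2$, let $F_0,F_1$ be the distribution functions of $P_0,P_1$, and put
$$
\Psi(t)=(s-1)F_1(t)+(d-s)(1-F_0(t)).
$$
Let $t_1$ be a point at which the two terms of this sum are equal. As in \cite{BMNT}, it is assumed in this setting that $(s-1)f_1(t_2)=(d-s)f_0(t_2)$ at some point $t_2$ of the support.

\begin{theorem}[\cite{BMNT}, Theorems 2--5, 7 and 8]\label{th:main}
\leavevmode
\begin{itemize}
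\item[\rm(a)] For the Hamming risk, $\eta^{**}$ is minimax on $\Theta$ and Bayes under $\pi$, and its risk equals $R$ at every $\eta\in\Theta$.
\item[\rm(b)] If $s\ge2$ and the $L_j$ are almost surely distinct, then $\frac12R_{\rm scan}\le R\le R_{\rm scan}$. Under the MLR property, the same holds for the selector of the $s$ largest $X_j$.
\item[\rm(c)] If the $L_j$ are almost surely distinct, then $\scan$ is minimax on $\Theta$ and Bayes under $\pi$ for the probability of wrong recovery. Its risk is constant and equals the probability that some $L_j$ with $\eta_j=1$ is not among the $s$ largest ratios.
\item[\rm(d)] In an MLR model with Lebesgue densities, if $2\le s\le(d+2)/3$ and $\Psi(t_1)\ge24$, then
$$
R\ge\tfrac1{20}\Psi(t_1)\ge\tfrac1{20}\Psi(t_2)=\tfrac1{20}\sep(d-1,s-1).
$$
\end{itemize}
\end{theorem}

Parts (a) and (c) rest on classical arguments, which we include in full; in \cite{BMNT} the key step of (c) is quoted from \cite{GS}. The simplification concerns (b) and (d), for which we know of no proofs other than those of \cite{BMNT}. There, (b) is derived from a formula for $R_{\rm scan}$ and an inequality between elementary symmetric polynomials of the $L_j$. That inequality, as stated in the arXiv version, is not valid in general (see the Appendix). Part (d) is then derived from (b) and a bound on an order statistic, which uses the Berry--Esseen theorem with an explicit constant. We need none of these steps, and our proof of (d) does not use (b).

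\subsection{Posterior mean and the scan selector}\label{sec:scan}

\begin{theorem}\label{th:scan}
Let $1\le s<d$ and let $P_0,P_1$ be arbitrary. Then $\eta^{**}$ is minimax and Bayes under $\pi$ for the Hamming risk, $\scan$ is minimax and Bayes under $\pi$ for the probability of wrong recovery, and
$$
R\le R_{\rm scan}\le 2R .
$$
\end{theorem}

\begin{proof}
The maximal risk of any selector is at least its average risk, so a Bayes selector with constant risk is minimax. Given $(X,\zeta)$, a selector errs at $j$ with probability $p_j$ or $1-p_j$, and $\eta^{**}$ attains the smaller value. Hence $\eta^{**}$ is Bayes and minimax, and
\begin{equation}\label{eq:R}
R=\E\sum_{j=1}^d\min(p_j,1-p_j).
\end{equation}

Suppose that $L_i\ge L_j$, so that $f_1(X_i)f_0(X_j)\ge f_0(X_i)f_1(X_j)$. If $v\in\Theta$ has $(v_i,v_j)=(0,1)$, and $v'$ is $v$ with these two entries exchanged, then
\begin{equation}\label{eq:swap}
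w(v')\ge w(v).
\end{equation}
Every $v\in\Theta$ can be turned into $\scan$ by such exchanges, so $\scan$ maximizes $w$. Since $\PP(\tilde\eta\ne\eta\mid X,\zeta)=1-w(\tilde\eta)$, the scan selector is Bayes, and hence minimax, for the probability of wrong recovery.

Summing \eqref{eq:swap} over all $v\in\Theta$ with $(v_i,v_j)=(0,1)$ gives $p_i-p_j=\sum_v(w(v')-w(v))\ge0$. Thus $\scan$ picks $s$ largest coordinates of $p$, that is, it maximizes $\langle v,p\rangle$ over $v\in\Theta$. As $p$ is an average of elements of $\Theta$, we get $\langle\scan,p\rangle\ge\langle p,p\rangle$. Now $|u-v|=2(s-\langle u,v\rangle)$ for $u,v\in\Theta$, and $s=\sum_jp_j$. Therefore
\begin{equation}\label{eq:two}
\E\big(|\scan-\eta|\,\big|\,X,\zeta\big)=2\big(s-\langle\scan,p\rangle\big)
\le2\sum_{j=1}^dp_j(1-p_j)\le2\sum_{j=1}^d\min(p_j,1-p_j).
\end{equation}
Taking expectations and using \eqref{eq:R} gives $R_{\rm scan}\le2R$. The bound $R\le R_{\rm scan}$ holds by the definition of $R$.
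\end{proof}

The quantity $2\sum_jp_j(1-p_j)$ in \eqref{eq:two} is the conditional risk of a draw from the posterior. So the factor 2 holds because the scan selector does at least as well as such a draw.

\subsection{Erasures and the best separable selector}\label{sec:sep}

The idea is to mark a random set of indices on which the data cannot distinguish the ones of $\eta$ from its zeros. On this set, no selector can do better than to guess the more frequent label.

\begin{theorem}\label{th:sep}
Let $1\le s<d$, let $P_0,P_1$ be arbitrary, and put $\psi=\sep(d,s)$. Then
$$
\psi-\sqrt{\psi/2}\ \le\ R\ \le\ \psi .
$$
\end{theorem}

\begin{proof}
The upper bound holds because $\psi$ is the risk of a selector. For the lower bound, put $n_1=s$, $n_0=d-s$ and $g=\min(n_0f_0,n_1f_1)$, so that $\int g\,d\mu=\psi$. Given $(\eta,X,\zeta)$, mark each index $j$ independently with probability $g(X_j)/\big(n_{\eta_j}f_{\eta_j}(X_j)\big)$. Let $M$ be the set of marked indices. Let $A$ and $B$ be the numbers of ones and of zeros of $\eta$ in $M$.

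The joint density of $(\eta,M,X)$ at $(v,m,x)$ is
$$
\frac1{|\Theta|}\ \prod_{j\in m}\frac{g(x_j)}{n_{v_j}}\ \prod_{j\notin m}\Big(f_{v_j}(x_j)-\frac{g(x_j)}{n_{v_j}}\Big).
$$
For fixed $m$ and $x$, it does not change when the entries $v_j$, $j\in m$, are permuted. Hence, given $(X,\zeta,M,A)$, all the $\eta_j$ with $j\in M$ have the same probability of being 1, which must be $A/(A+B)$. Any selector therefore errs at each of the $A+B$ marked indices with conditional probability at least $\min(A,B)/(A+B)$. Its conditional risk is thus at least $\min(A,B)$, which is also true when $M$ is empty. It follows that
\begin{equation}\label{eq:min}
R\ge\E\min(A,B).
\end{equation}

Given $\eta$ alone, the marks are independent and $j$ is marked with probability $\psi/n_{\eta_j}$. So $A$ and $B$ are independent binomial variables with parameters $(n_1,\psi/n_1)$ and $(n_0,\psi/n_0)$. Each has mean $\psi$ and variance at most $\psi$. By the Cauchy--Schwarz inequality,
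\[
\E\min(A,B)=\psi-\tfrac12\E|A-B|\ge\psi-\tfrac12\sqrt{{\rm Var}\,A+{\rm Var}\,B}\ge\psi-\sqrt{\psi/2}.\qedhere
\]
\end{proof}

In particular, $R\ge\psi/2$ as soon as $\psi\ge2$. Also, $R/\psi\to1$ as $\psi\to\infty$, uniformly in $d$, $s$, $P_0$ and $P_1$.

\subsection{The case of MLR models}\label{sec:mlr}

It remains to express Theorem \ref{th:sep} in terms of the function $\Psi$. The comparison of $\Psi(t_1)$ with $\Psi(t_2)$ used for this is the elementary Proposition 7 of \cite{BMNT}, which we reprove.

\begin{corollary}\label{cor:mlr}
Consider an MLR model with Lebesgue densities, and let $2\le s<d$. Then $\Psi(t_1)\ge\Psi(t_2)=\sep(d-1,s-1)$. If $\Psi(t_1)\ge4$, then $R\ge\frac14\Psi(t_1)$.
\end{corollary}

\begin{proof}
By \eqref{eq:sep}, for every $t$,
$$
\Psi(t)=\int_{-\infty}^t(s-1)f_1+\int_t^\infty(d-s)f_0\ \ge\ \sep(d-1,s-1),
$$
and the MLR property gives equality at $t=t_2$. The two terms of $\Psi$ are monotone in opposite directions and both equal $\Psi(t_1)/2$ at $t_1$, so one of them is at least $\Psi(t_1)/2$ at $t_2$. If $\Psi(t_1)\ge4$, then \eqref{eq:sep} gives
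$$
\psi=\sep(d,s)\ge\sep(d-1,s-1)=\Psi(t_2)\ge\Psi(t_1)/2\ge2 .
$$
Theorem \ref{th:sep} now yields $R\ge\psi/2\ge\Psi(t_1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Parts (a), (b) and (c) follow from Theorem \ref{th:scan}. For the last claim in (b), the MLR property puts the $X_j$ and the $L_j$ in the same order. For the last claim in (c), two elements of $\Theta$ differ exactly when the first misses a one of the second. Part (d) is contained in Corollary \ref{cor:mlr}, which has better constants and does not need $s\le(d+2)/3$.
\end{proof}

\appendix
\section{Complements to Section \ref{sec:main}}

\noindent\textbf{The bound \eqref{eq:min} is attained.}
Fix $0\le\psi\le\min(s,d-s)$. On the set $\{0,1,*\}$, let $P_b$ give mass $\psi/n_b$ to the erasure symbol $*$ and the remaining mass to $b$, for $b=0,1$. Then $\sep(d,s)=\psi$ and $M=\{j:X_j=*\}$. Outside $M$ we have $X_j=\eta_j$, so the data determine $A$ and $B$. The selector that copies $X_j$ outside $M$ and uses the more frequent label on $M$ has loss $\min(A,B)$. Thus \eqref{eq:min} is the best possible lower bound in terms of $d$, $s$ and $\sep(d,s)$.

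\medskip
\noindent\textbf{The support of $\eta^{**}$.}
Lemma 2 in the arXiv version of \cite{BMNT} asserts that
$$
\sum_{|S|=s,\ j\notin S}\ \prod_{k\in S}L_k\ >\ L_{(s),-j}\sum_{|S|=s-1,\ j\notin S}\ \prod_{k\in S}L_k ,
$$
where $L_{(s),-j}$ is the $s$th largest of the $L_k$ with $k\ne j$. It is used there to prove Theorem \ref{th:main}(b), and to conclude that $\eta^{**}$ selects only indices selected by $\scan$.

Take $d=3$, $s=2$, $j=1$ and $(L_1,L_2,L_3)=(2,3,4)$. The inequality then reads $12>21$. Moreover $p=(7,9,10)/13$, so $\eta^{**}$ selects all three indices. Both failures persist under small perturbations of the $L_j$ and after appending further sufficiently small ratios. They therefore have positive probability in the Gaussian shift model with $s=2$ and any $d\ge3$. We have not checked whether the journal version differs on this point. The proofs in Section \ref{sec:main} use neither assertion, so Theorem \ref{th:main} stands as stated.

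\end{document}
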